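\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\LS}{\mathscr L}
\newcommand{\RS}{\mathscr R}
\numberwithin{equation}{section}

\begin{document}

\title[Left and right Engel commutators]{Left and right Engel commutators
and length parameters of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be an element and $H$ a subgroup of a finite group $G$. Suppose that,
for each conjugate $x$ of $g$, at least one of the sequences $[x,{}_ng]$ and
$[g,{}_nx]$ eventually lies in $H$. We prove that $g\in F^*_{k+1}(G)$, where
$k$ is the generalized Fitting height of $H$, and we obtain the corresponding
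best possible bound for nonsoluble length. This extends the theorems on left
Engel commutators conjectured by Khukhro and Shumyatsky and proved by Guralnick
and Tracey. We deduce that the right Engel sink of $g$ generates a subnormal
subgroup, whose generalized Fitting height is at most $k$ if and only if $g$ is
hypercentral modulo $F^*_k(G)$. We also prove that if the commutators
$[g,{}_nx]$, $x\in G$, of one arbitrary length $n$ generate a subgroup of
generalized Fitting height $k$, then $g\in F^*_{k+3}(G)$; if this subgroup has
nonsoluble length $k$, then $g$ lies in a normal subgroup of nonsoluble length
at most $k+1$. The previous bounds for these subgroups depended on the order
of~$g$.
\end{abstract}

\maketitle

\section{Introduction}

Put $[a,{}_0b]=a$ and $[a,{}_{n+1}b]=[[a,{}_nb],b]$, where
$[a,b]=a^{-1}b^{-1}ab$. Two theorems of Baer \cite[12.3.7]{rob} locate the Engel
elements of a finite group $G$: if $[x,{}_ng]=1$ for all $x\in G$ and some $n$,
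then $g$ lies in the Fitting subgroup $F(G)$, and if $[g,{}_nx]=1$ for all
$x\in G$ and some $n$, then $g$ lies in the hypercentre. This paper concerns
quantitative forms of these theorems, which are usually stated in terms of the
subgroups
$$
E_n(g)=\langle [x,{}_ng]\mid x\in G\rangle ,\qquad
R_n(g)=\langle [g,{}_nx]\mid x\in G\rangle \qquad (n\geq 1).
$$

We use two length parameters. Let $F^*_0(G)=1$, and let $F^*_{i+1}(G)/F^*_i(G)$
be the generalized Fitting subgroup of $G/F_i^*(G)$. The \emph{generalized
Fitting height} $h^*(G)$ is the least $h$ with $F^*_h(G)=G$. The
\emph{nonsoluble length} $\lambda(G)$ is the least number of nonsoluble factors
in a normal series of $G$ whose factors are soluble groups or direct products of
nonabelian simple groups. We write $\Lambda_k(G)$ for the largest normal
subgroup of nonsoluble length at most $k$.

Khukhro and Shumyatsky \cite{ks} proved that if $h^*(E_n(g))=k$ and $|g|$ is a
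product of $m$ primes, then $g\in F^*_{f(k,m)}(G)$, and that if
$\lambda(E_n(g))=k$, then $g\in\Lambda_{f_1(k,m)}(G)$, where
\begin{equation}\label{e-old}
f(k,m)=\frac{((k+1)m(m+1)+2)(k+3)}{2},\qquad f_1(k,m)=\frac{(k+1)m(m+1)}{2}.
\end{equation}
They conjectured that the true values are $k+1$ and $k$. Guralnick and Tracey
\cite{gt} confirmed this by showing that $E_n(g)$ contains the last term
$D(g)$ of the chain of subgroups
$$
G\geq [G,g]\geq [[G,g],g]\geq\cdots .
$$
These values cannot be lowered, but the hypothesis can be weakened. Only
conjugates $x$ of $g$ need be tested, and for each of them one may use either
the left or the right Engel commutators.

\begin{theorem}\label{t1}
Let $g$ be an element and $H$ a subgroup of a finite group $G$. Suppose that for
every conjugate $x$ of $g$ at least one of the two sequences
$$
[x,{}_ng]\quad (n=1,2,\dots),\qquad\qquad [g,{}_nx]\quad (n=1,2,\dots)
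$$
has all but finitely many of its terms in $H$. Then $D(g)\leq H$. If $h^*(H)=k$,
then $g\in F^*_{k+1}(G)$, and if $\lambda(H)=k$, then $g\in\Lambda_k(G)$.
\end{theorem}

The bounds of Guralnick and Tracey are the case $H=E_n(g)$. For $H=1$, two-sided
conditions of this kind were considered by Abdollahi \cite{abd}.

Less was known about right Engel commutators. Khukhro, Shumyatsky, and
Traustason \cite{kst} obtained the bounds \eqref{e-old} with $R_n(g)$ in place
of $E_n(g)$, and the bound $k+1$ for soluble $G$. Let $\LS(g)$ and $\RS(g)$ be
the \emph{left} and \emph{right Engel sinks} of $g$: they consist of the
elements that occur infinitely often in a sequence $[x,{}_ng]$, respectively
$[g,{}_nx]$, for some $x\in G$. We have $E_n(g)=\langle\LS(g)\rangle$ for all
large $n$, and $E_n(g)\geq\langle\LS(g)\rangle$ for all $n$. The next theorem
determines the length parameters of $\langle\RS(g)\rangle$ exactly.

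\begin{theorem}\label{t2}
Let $g$ be an element of a finite group $G$, and let $R$ be one of the following
subgroups:
\begin{itemize}
\item[\rm (i)] $\langle\RS(g)\rangle$;
\item[\rm (ii)] $R_n(g)$, where $n\equiv 0$ or $1\pmod{|G|!}$;
\item[\rm (iii)] $R_n(g)$ for any $n$, when $G$ is soluble.
\end{itemize}
Then $R$ is subnormal in $G$ and contains $D(g)$. If $h^*(R)\leq k$, then the
image of $g$ lies in the hypercentre of $G/F^*_k(G)$. If $\lambda(R)\leq k$,
then $g\in\Lambda_k(G)$. In case {\rm (i)} the converses of both implications
also hold.
\end{theorem}

The conclusion about the hypercentre is stronger than $g\in F^*_{k+1}(G)$, so it
improves on \cite{kst} even for soluble groups.

A single arbitrary length $n$ is harder to treat, because $R_n(g)$ need not
contain $R_{n+1}(g)$. Here we remove the dependence on $|g|$ and come within an
additive constant of the best possible bounds.

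\begin{theorem}\label{t3}
Let $g$ be an element of a finite group $G$, and $n$ any positive integer.
\begin{itemize}
\item[\rm (a)] If $\lambda(R_n(g))=k$, then $g\in\Lambda_{k+1}(G)$.
\item[\rm (b)] If $h^*(R_n(g))=k$, then $g\in F^*_{k+3}(G)$.
\end{itemize}
\end{theorem}

Along the way we prove that $|\LS(g^{-1})|\leq|\RS(g)|$
(Corollary~\ref{c-sink}). This is a quantitative form, for finite groups, of
Heineken's theorem \cite{hei} that the inverse of a right Engel element is left
Engel. Recently Khukhro and Shumyatsky \cite[Corollary~1.6]{ks26} used the
classification of finite simple groups to bound $|\LS(g)|$ by some function of
$|\RS(g)|$.

Theorems~\ref{t1} and~\ref{t2} do not use the classification. They rest on a
theorem of Guralnick and Tracey about maximal overgroups, quoted below as
Theorem~\ref{t-gt}. Theorem~\ref{t3} uses the Feit--Thompson theorem and the
structure of the outer automorphism groups of finite simple groups. We expect
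that its bounds can be lowered to $k$ and $k+1$, but we have not proved this. In
\S\,\ref{s-rem} we reduce this problem to a question about almost simple groups
that does not involve~$n$.

\section{Preliminaries and proof of Theorem~\ref{t1}}

All groups are finite. The element $g$ is fixed throughout, its images in
quotient groups are denoted by the same letter, and we write $D=D(g)$.

For a subnormal subgroup $U$ of $G$ one has $F^*_k(U)=U\cap F_k^*(G)$ and
$\Lambda_k(U)=U\cap\Lambda_k(G)$; see \cite[\S\,2]{ks}. This gives the
following.

\begin{lemma}\label{l-sn}
Let $U$ be subnormal in $G$. Then $h^*(U)\leq k$ if and only if
$U\leq F^*_k(G)$, and $\lambda(U)\leq k$ if and only if $U\leq\Lambda_k(G)$. In
particular, $h^*(U)\leq h^*(G)$ and $\lambda(U)\leq\lambda(G)$.
\end{lemma}

We call a subgroup $L$ \emph{full} if $g\in L$ and $L=\langle g^L\rangle$. In
this case $L=L'\langle g\rangle$ and $L'=[L,g]=[L',g]$. Thus $L'$ is the
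nilpotent residual of $L$, and a nilpotent full group is equal to
$\langle g\rangle$. Moreover,
\begin{equation}\label{e-sup}
\text{if $Z\leq L'$ is $g$-invariant and $Z\langle g\rangle=L$, then $Z=L'$,}
\end{equation}
since $Z$ is then normal in $L$ with cyclic quotient. Taking successive normal
closures of $g$, starting from $G$, we arrive at $D\langle g\rangle$. Hence
$D\langle g\rangle$ is subnormal in $G$ and is the largest full subgroup of $G$.
Its derived subgroup is $D$.

\begin{lemma}\label{l-d}
If $h^*(D)\leq k$, then $g\in F^*_{k+1}(G)$. If $\lambda(D)\leq k$, then
$g\in\Lambda_k(G)$.
\end{lemma}

\begin{proof}
Let $N=F^*_k(G)$ or $N=\Lambda_k(G)$, respectively. Then $D\leq N$ by
Lemma~\ref{l-sn}. So the image of $\langle g\rangle$ is subnormal in $G/N$ and
lies in $F(G/N)$. In the second case $F(G/N)=1$.
\end{proof}

An \emph{atom} is a full subgroup $L\ne\langle g\rangle$ in which $g$ belongs to
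exactly one maximal subgroup. We need the following case of
\cite[Theorem~1.3]{gt}, which develops Wielandt's zipper lemma and a theorem of
Flavell.

\begin{theorem}[Guralnick--Tracey]\label{t-gt}
A full group $L\neq\langle g\rangle$ either is an atom or is generated by its
proper full subgroups.
\end{theorem}

\begin{lemma}\label{l-gen}
The subgroup $D$ is generated by the subgroups $L'$, where $L$ runs over the
atoms contained in $G$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t-gt} and induction, $D\langle g\rangle$ is generated by $g$ and
the atoms. Now apply \eqref{e-sup} in $D\langle g\rangle$ to the subgroup
generated by all the $L'$.
\end{proof}

Part (a) of the next lemma is taken from the proof of \cite[Theorem~1.4]{gt}.

\begin{lemma}\label{l-atom}
Let $L$ be an atom, $M$ its maximal subgroup containing $g$, and
$u\in L\setminus M$.
\begin{itemize}
\item[\rm (a)] We have $g^u\notin M$ and $[u,{}_ig]\notin M$ for all $i$.
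\item[\rm (b)] We have $\langle [u,{}_ig]\mid i\geq m\rangle=L'$ for every
$m\geq 1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $L$ is full, $M$ is not normal, so $N_L(M)=M$. If $g^u\in M$, then
$g\in M^{u^{-1}}$, whence $M^{u^{-1}}=M$ and $u\in M$, a contradiction. Therefore
$[u,g]=(g^u)^{-1}g\notin M$, and we proceed by induction on $i$.

(b) Let $Z$ be the subgroup in question. It is $g$-invariant, because
$[u,{}_ig]^g=[u,{}_ig][u,{}_{i+1}g]$. By (a), $Z\langle g\rangle\not\leq M$, so
$Z\langle g\rangle=L$ and \eqref{e-sup} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $L$, $M$, $u$ be as in Lemma~\ref{l-atom}, and put $x=g^u$. Then $x\notin M$.
Also $g^{u^{-1}}\notin M$, that is, $g\notin M^u$. The group $L$ is an atom with
respect to $x$ as well, with maximal subgroup $M^u$. So
Lemma~\ref{l-atom}(b) can be applied with the roles of $g$ and $x$ either way
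round, and for all $m\geq1$ we obtain
$$
\langle [x,{}_ig]\mid i\geq m\rangle=L'=\langle [g,{}_ix]\mid i\geq m\rangle .
$$
By hypothesis, $L'\leq H$. Hence $D\leq H$ by Lemma~\ref{l-gen}. Since $D$ is
subnormal in $H$, the remaining assertions follow from Lemmas~\ref{l-sn}
and~\ref{l-d}.
\end{proof}

\section{Right Engel sinks}

In this section we prove Theorem~\ref{t2}. Note that $\LS(x)$ is the set of
periodic points of the mapping $u\mapsto[u,x]$ of $G$ into itself, and that all
periods divide $|G|!$. The identity $[u,x]=x\,(x^{-1})^{ux}$ shows that
\begin{equation}\label{e-form}
\text{every element of $\LS(x)$ has the form $xy$ with $y$ conjugate to
$x^{-1}$.}
\end{equation}

\begin{lemma}\label{l-per}
Suppose that $xg\in\LS(x)$, and let $n\geq 1$. Then $[g,{}_nx]=xg$ if
$n\equiv0\pmod{|G|!}$, and $[g,{}_nx]=[g,x]$ if $n\equiv1\pmod{|G|!}$. In
particular, $xg\in\RS(g)$.
\end{lemma}

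\begin{proof}
Since $[xg,x]=[g,x]$, we have $[g,{}_nx]=[xg,{}_nx]$ for $n\geq1$, and $xg$ is a
periodic point.
\end{proof}

\begin{corollary}\label{c-sink}
For every element $g$ of a finite group, $|\LS(g^{-1})|\leq|\RS(g)|$.
\end{corollary}

\begin{proof}
Consider the pairs $(x,y)\in (g^{-1})^G\times g^G$ such that $xy\in\LS(x)$. By
\eqref{e-form}, each $x$ occurs in exactly $|\LS(g^{-1})|$ pairs. The set of
pairs is invariant under conjugation and the two classes have the same size, so
$y=g$ also occurs in exactly $|\LS(g^{-1})|$ pairs. The corresponding elements
$xg$ are distinct and lie in $\RS(g)$.
\end{proof}

Equality holds, for example, for a transposition in the symmetric group of
degree~$3$.

The next lemma follows the method used for $E_n(g)$ in
\cite[Corollary~1.5]{gt}.

\begin{lemma}\label{l-subn}
Let $R$ be $\langle\RS(g)\rangle$ or $R_n(g)$ for some $n$. If $D\leq R$, then
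$R$ is subnormal in~$G$.
\end{lemma}

\begin{proof}
Let $A$ be a minimal normal subgroup of $G$. The images of $R$ and $D$ are the
analogous subgroups of $G/A$, so $RA$ is subnormal by induction on $|G|$. It
suffices to show that $A$ normalizes $R$. Since $C_G(g)$ normalizes $R$, this
will follow from the equation $A=(A\cap D)C_A(g)$.

Put $K=D\langle g\rangle$ and recall that $K$ is subnormal. If $A$ is abelian,
then it is a completely reducible $K$-module by Clifford's theorem. So
$A=C_A(K)\times A_1$ with $A_1=[A_1,K]$. Subnormality gives $A_1\leq K$, and then
$A_1\leq K'=D$. If $A$ is nonabelian, then each of its simple factors either
centralizes $K$ or lies in $K$ \cite[6.5.2]{kus}, and in the latter case it lies
in $K'=D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
First we show that $D\leq R$. In case (i) this is part of Theorem~\ref{t1}. In
case (iii) it is \cite[Proposition~3.1]{kst}, which is also contained in
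Corollary~\ref{c-stable} below.

In case (ii), let $L$ be an atom and $M$ its maximal subgroup containing $g$. By
Lemma~\ref{l-atom}(a) applied to $g^{-1}$, the left Engel sink of $g^{-1}$ in $L$
contains an element outside $M$. By \eqref{e-form} this element has the form
$g^{-1}g^v$, and necessarily $v\in L\setminus M$. Put $x=(g^{-1})^{v^{-1}}$.
Conjugating by $v^{-1}$ we get $xg\in\LS(x)$. Lemma~\ref{l-atom}(a) gives
$x\notin M$, and so neither $xg$ nor $[g,x]=[x,g]^{-1}$ lies in $M$. Thus
$[g,{}_nx]\notin M$ by Lemma~\ref{l-per}. The $g$-invariant subgroup
$\langle[g,{}_ny]\mid y\in L\rangle$ is therefore equal to $L'$ by
\eqref{e-sup}. Hence $D\leq R$ by Lemma~\ref{l-gen}.

Now $R$ is subnormal by Lemma~\ref{l-subn}. If $h^*(R)\leq k$, then
$R\leq F^*_k(G)$, so the image of $g$ in $G/F^*_k(G)$ is right Engel and hence
hypercentral by Baer's theorem. If $\lambda(R)\leq k$, then $\lambda(D)\leq k$
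and $g\in\Lambda_k(G)$. Conversely, if $g$ is hypercentral modulo $F_k^*(G)$,
then $\RS(g)\subseteq F^*_k(G)$, and if $g\in\Lambda_k(G)$, then
$\RS(g)\subseteq\Lambda_k(G)$. It remains to apply Lemma~\ref{l-sn}.
\end{proof}

\section{Direct products of simple groups and stable subgroups}

From now on the positive integer $n$ is fixed. For a subgroup $L$ containing $g$
we put
$$
R(L)=\langle[g,{}_nx]\mid x\in L\rangle .
$$
This subgroup lies in $L'$ and is normalized by $C_L(g)$, and its formation
commutes with homomorphisms. We call $L$ \emph{stable} if $L$ is full and
$R(L)=L'$. By \eqref{e-sup}, a full group $L$ is stable as soon as
$R(L)\langle g\rangle=L$. Homomorphic images of stable groups are stable.

An involution $x$ inverts every commutator $[u,x]$. Hence
\begin{equation}\label{e-inv}
[u,{}_ix]=[u,x]^{(-2)^{i-1}}\qquad\text{for all }i\geq1\text{ whenever }x^2=1 .
\end{equation}
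For an involution $b$ of a nonabelian simple group $T$, let $J(b)$ be the set of
elements of odd order of $T$ inverted by $b$. Then $T=\langle J(b)\rangle$ by
\eqref{e-inv} and Theorem~\ref{t1}; this is a case of \cite[Theorem~1.6]{gt}.
In the following proof we use elements with two nontrivial coordinates, as in
\cite[\S\,4]{ks26}.

\begin{lemma}\label{l-prod}
Let $S=S_1\times\dots\times S_r\leq G$, where $r\geq2$, be a direct product of
nonabelian simple groups transitively permuted by $\langle g\rangle$. Then
$S\langle g\rangle$ is stable and $R(S\langle g\rangle)=S$.
\end{lemma}

\begin{proof}
The subgroup $Q=\langle[g,{}_nx]\mid x\in S\rangle$ is $g$-invariant and lies in
$[S,g]$. It suffices to prove that $Q=S$. Put $e=(-2)^{n-1}$, and number the
factors so that $S_1^g=S_2$.

Let $b\in S_2$ be any involution and let $z\in J(b)$. Define the involution
$a\in S_1$ by $a^g=zb$, and put $x=ab$. The $S_2$-coordinate of $[g,x]=x^gx$ is
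$a^gb=z$, and $[g,x]^e\in Q$ by \eqref{e-inv}.

If $r\geq3$, the other nontrivial coordinates of $[g,x]$ are the involutions $a$
and $b^g$. Then $z^{2e}\in Q$, so $z\in Q$. Thus $S_2=\langle J(b)\rangle\leq Q$
and $Q=S$.

Let $r=2$. The projection of $Q$ on $S_2$ contains $J(b)$, so $Q$ projects onto
$S_2$, and by $g$-invariance onto $S_1$. Suppose that $Q\ne S$. Then we can
identify $S$ with $T\times T$ so that $Q=\{(s,s)\mid s\in T\}$. Since $Q$ is
$g$-invariant, there is an automorphism $\psi$ of $T$ such that
$(s_1,s_2)^g=(s_2^\psi,s_1^\psi)$. In this notation $x=(a,b)$ with $a^\psi=zb$,
and the condition $[g,x]^e\in Q$ reads
\begin{equation}\label{e-diag}
(b^\psi a)^e=z^e .
\end{equation}
The involution $b^\psi$ inverts the left-hand side, so it inverts $z$. Hence
$b^\psi b$ centralizes $\langle J(b)\rangle=T$, that is, $b^\psi=b$. This holds
for every involution $b$, so $\psi=1$. But then $b^\psi a=bzb=z^{-1}$, and
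\eqref{e-diag} gives $z=1$ for all $z\in J(b)$, a contradiction.
\end{proof}

The abelian case of the next lemma is the argument of
\cite[Proposition~2.2]{ks} and \cite[Proposition~3.1]{kst}.

\begin{lemma}\label{l-lift}
Let $A$ be a minimal normal subgroup of a full group $L$, and suppose that $A$
is not a nonabelian simple group. If $L/A$ is stable, then so is $L$.
\end{lemma}

\begin{proof}
Put $H=R(L)\langle g\rangle$, so that $HA=L$, and suppose that $H\ne L$.

If $A$ is abelian, then $H\cap A=1$ and $H$ is maximal in $L$. As $L$ is full,
$H$ is not normal, so $N_L(H)=H$. Since $C_A(g)$ normalizes $H$, we get
$C_A(g)=1$. Hence $a\mapsto[a,g]$ is a bijection of $A$. The identity
$[g,{}_nga]=[a^{-1},{}_ng]$ for $a\in A$ now gives $A\leq H$, a contradiction.

Otherwise $A$ is a direct product of at least two nonabelian simple groups,
which are transitively permuted by $H$. Since $L$ is full, $g$ moves one of
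them. That factor lies in $H$ by Lemma~\ref{l-prod}, and again $A\leq H$.
\end{proof}

\begin{corollary}\label{c-stable}
A full group none of whose chief factors is a nonabelian simple group is stable.
In particular, every soluble full group is stable.
\end{corollary}

\section{Nonsoluble length}

\begin{proof}[Proof of Theorem~\ref{t3}(a)]
Let $\lambda(R_n(g))=k$ and suppose that $g\notin\Lambda_{k+1}(G)$. The socle of
$G/\Lambda_k(G)$ is a direct product of nonabelian simple groups and has trivial
centralizer. By the Schreier conjecture, the kernel of the action of $G$ on the
set of these simple groups lies in $\Lambda_{k+1}(G)$. So $g$ has an orbit of
length at least $2$. Let $T$ be the product of the groups in this orbit.

Choose $B$ minimal among the $g$-invariant subnormal subgroups of $G$ whose
image in $G/\Lambda_k(G)$ is $T$. The only $g$-invariant normal subgroups of $T$
are $1$ and $T$. Hence
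\begin{equation}\label{e-min}
\text{every proper $g$-invariant normal subgroup of $B$ lies in $\Lambda_k(G)$.}
\end{equation}
In particular, $B=B'=[B,g]$, and $B\langle g\rangle$ is full with derived
subgroup $B$.

Suppose that a chief factor $A$ of $B\langle g\rangle$ is a nonabelian simple
group. The perfect group $B$ induces only inner automorphisms on $A$, by the
Schreier conjecture. It induces all of them, because $B\langle g\rangle/B$ is
cyclic. Thus $B/C_B(A)\cong A$. By \eqref{e-min}, $T$ is a homomorphic image of
$A$, which is impossible since $T$ is neither trivial nor simple.

So $B\langle g\rangle$ is stable by Corollary~\ref{c-stable}, and
$B\leq R_n(g)$. As $B$ is subnormal, Lemma~\ref{l-sn} gives first
$\lambda(B)\leq k$ and then $B\leq\Lambda_k(G)$, a contradiction.
\end{proof}

\section{Generalized Fitting height}

To prove Theorem~\ref{t3}(b) we compare the chief factors of $D\langle g\rangle$
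with those of a subgroup constructed from the stable subgroups.

\begin{lemma}\label{l-y}
The group $G$ has a stable subgroup $Y$ containing all its stable subgroups. The
image of $Y$ in any quotient of $G$ is the largest stable subgroup of that
quotient.
\end{lemma}

\begin{proof}
For a subgroup $L\ni g$ put $\theta(L)=\langle g^u\mid u\in R(L)\rangle\leq L$.
The operator $\theta$ preserves inclusions and commutes with homomorphisms, and
$\theta(L)=L$ if and only if $L$ is stable. So $Y$ is the last term of the chain
$G\geq\theta(G)\geq\theta^2(G)\geq\cdots$.
\end{proof}

We call a subgroup $H$ \emph{admissible} in $G$ if $Y\leq H$ and
$H=U\langle g\rangle$, where $U$ is the normal closure of $Y'$ in $H$. Then $H$
is full and $H'=U$. By Lemma~\ref{l-y}, the image of $H$ is admissible in every
quotient of $G$.

\begin{lemma}\label{l-ab}
Let $H$ be admissible in $G$, and let $A$ be an abelian normal subgroup of $G$.
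Then $H$ acts trivially on every $H$-composition factor of $A/(A\cap H)$.
\end{lemma}

\begin{proof}
Let $Y_1$ be the largest full subgroup of $YA$. Then $Y_1=Y(Y_1\cap A)$, so
$Y_1/(Y_1\cap A)$ is stable. By repeated application of Lemma~\ref{l-lift},
$Y_1$ is stable, whence $Y_1=Y$. Thus $Y$ is subnormal in $YA$, and
$[A,Y,\dots,Y]\leq A\cap H$ if $Y$ is repeated often enough. In particular, $Y$
induces a nilpotent group on $A/(A\cap H)$. Therefore $Y'$ acts trivially on
this quotient, and so does its normal closure $H'$. Since $H=H'Y$, the result
follows.
\end{proof}

We now express the generalized Fitting height in terms of chief factors. For a
full group $L$ and a prime $p$ put
$$
t(L)=\begin{cases}0&\text{if }L=1,\\ 1+h^*(L')&\text{if }L\ne1,\end{cases}
\qquad\qquad t_p(L)=t(L/O_p(L)).
$$
These numbers do not increase on passing to quotients. We have $t_p(L)=0$ if and
only if $L$ is a $p$-group, and $t_p(L)=t(L)$ if $p\nmid|L|$. The groups $X$ with
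$X=F^*(X)$ constitute a formation \cite[Ch.~X, \S\,13]{hb}, hence so do the
groups with $h^*(X)\leq k$. Therefore the value of $h^*$, or of $t$, on a
subdirect product is the maximum of its values on the factors.

For a chief factor $A$ of $L$, let $C^*_L(A)$ be the subgroup of elements
inducing inner automorphisms on $A$, and let $L_A=L/C_L^*(A)$. The \emph{weight}
of $A$ is
$$
w_L(A)=\begin{cases}1&\text{if $A$ is central,}\\
2+h^*((L_A)')&\text{otherwise.}\end{cases}
$$
Thus $w_L(A)=1+t(L_A)$ whenever $A$ is abelian or $L_A\ne1$.

\begin{lemma}\label{l-w}
For a full group $L$, the number $t_p(L)$ is the maximum of the weights of the
chief factors of $L$ that are not $p$-groups (the maximum of the empty set
being~$0$).
\end{lemma}

\begin{proof}
We may assume that $O_p(L)=1$, and that $L$ is nonabelian and hence not
nilpotent. The subgroup $F^*=F^*(L)$ is the intersection of the $C^*_L(A)$ over
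all chief factors $A$ \cite[Ch.~X, \S\,13]{hb}. It is enough here to use the
chief factors below $F^*$. Indeed, if their intersection were larger, it would
contain a normal subgroup $N$ such that $N/F^*$ is a chief factor. Then $N$
would induce inner automorphisms on all factors of a chief series through $F^*$
and $N$, giving $N\leq F^*$.

No chief factor below $F^*$ is a $p$-group. So $F^*$ is the intersection of the
$C^*_L(A)$ over the chief factors $A$ that are not $p$-groups. At least one of
these is noncentral, as otherwise $L=F^*$ would be nilpotent. The group
$L'/F^*(L')$ is a subdirect product of the corresponding groups $(L_A)'$, and
therefore $t(L)=2+\max h^*((L_A)')=\max w_L(A)$.
\end{proof}

\begin{lemma}\label{l-mod}
Let $H$ be admissible in $G$, let $A$ be an elementary abelian normal
$q$-subgroup of $G$, and let $A_0\leq A$ be $H$-invariant. Put
$s=t_q(H/C_H(A/A_0))$. Then every chief factor of $H$ between $A_0\cap H$ and
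$A\cap H$ has weight at most $1+s$. If $s\geq1$, then one of them has weight
exactly $1+s$.
\end{lemma}

\begin{proof}
The subgroup $O_q(H/C_H(A/A_0))$ is the intersection of the centralizers of the
$H$-composition factors $B$ of $A/A_0$. Hence $s$ is the maximum of the numbers
$t(H/C_H(B))$. This gives the first assertion. If $s\geq1$, the maximum is
attained at a factor on which $H$ acts nontrivially. By Lemma~\ref{l-ab}, such a
factor occurs in $(A\cap H)A_0/A_0\cong(A\cap H)/(A_0\cap H)$.
\end{proof}

Let $\mathfrak C$ be the class of groups having a normal series whose factors
are cyclic groups or four-groups. It is closed under taking subgroups and
quotients. It contains $\operatorname{Out}S$ for every nonabelian simple group
$S$: see \cite[Theorem~2.5.12]{gls} for groups of Lie type, while
$|\operatorname{Out}S|\leq4$ in the other cases. The next lemma will allow us to
disregard those simple factors of a nonabelian chief factor that are normalized
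by an admissible subgroup.

\begin{lemma}\label{l-supp}
Let $G$ be full and $H$ admissible in $G$. Let $P$ be a proper subgroup of $G$,
and $N$ a normal subgroup of $P$ with $P/N\in\mathfrak C$. Let $\Omega$ be the
set of right cosets of $P$. Put $N_\omega=N^u$ for $\omega=Pu$, and
$N_\Sigma=\bigcap_{\omega\in\Sigma}N_\omega$ for $\Sigma\subseteq\Omega$. If
$\Delta$ is the set of points of $\Omega$ not fixed by $H$, then for every
prime~$p$
$$
t_p\big(H/(H\cap N_\Delta)\big)=t_p\big(H/(H\cap N_\Omega)\big).
$$
\end{lemma}

\begin{proof}
Note that $\Delta\ne\varnothing$, since $G$ is full. We use induction on $|G|$
and, for a given $G$, on $|P/N|$. Factoring out $N_\Omega$, we may assume that
$N_\Omega=1$. Put $H^\Delta=H/(H\cap N_\Delta)$. We must show that
$t_p(H)\leq t_p(H^\Delta)$.

If $N=P$, then $H\leq N_\omega$ for all $\omega\notin\Delta$, so
$H\cap N_\Delta=1$ and we are done. Otherwise let $V/N$ be a minimal normal
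subgroup of $P/N$. It is an elementary abelian $q$-group, of order $q$ or $4$.
Define $V_\omega$ and $V_\Sigma$ in the same way as for $N$, and put
$W=V_\Omega$, a normal subgroup of $G$. By induction applied to $V$,
$$
t_p\big(H/(H\cap W)\big)=t_p\big(H/(H\cap V_\Delta)\big)\leq t_p(H^\Delta).
$$
In view of Lemma~\ref{l-w}, we may assume that $W\ne1$ and $q\ne p$, and it
remains to show that $w_H(B)\leq t_p(H^\Delta)$ for every chief factor $B$ of
$H$ below $H\cap W$.

Put $W_\omega=W\cap N_\omega$ and $W_\Delta=W\cap N_\Delta$. The subgroups
$W_\omega$ are transitively permuted by $G$ and have trivial intersection. Hence
$W$ is an elementary abelian $q$-group, $W_\omega\ne W$, and
$W/W_\omega\cong V/N$ by the minimality of $V/N$. If the $W_\omega$ all
coincide, then they are trivial. In that case $H\cap W$ embeds in $H^\Delta$ as
a normal subgroup, and $B$ is a chief factor of $H^\Delta$ of the same weight,
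as required.

So suppose that the $W_\omega$ do not all coincide. Fix $\alpha\in\Omega$ and put
$$
P_1=N_G(W_\alpha),\qquad N_1=C_{P_1}(W/W_\alpha).
$$
Then $P_1\ne G$, and $P_1/N_1$ is cyclic or embeds in $GL_2(2)$, so it belongs to
$\mathfrak C$. The intersection of the conjugates of $N_1$ is $C_G(W)\ne1$. By
induction applied to $G/C_G(W)$, the lemma holds for $P_1$ and $N_1$. The cosets
of $P_1$ correspond to the subgroups $W_\omega$, and if $H$ moves $W_\omega$,
then $\omega\in\Delta$. Thus $C_H(W/W_\Delta)$ lies in each conjugate of $N_1$
attached to a coset moved by $H$. The lemma for $P_1$, $N_1$ and the prime $q$
therefore gives
$$
t_q\big(H/C_H(W)\big)\leq s,\qquad\text{where }\;
s=t_q\big(H/C_H(W/W_\Delta)\big).
$$
By Lemma~\ref{l-mod}, $w_H(B)\leq1+s$. It suffices now to prove that
$t_p(H^\Delta)\geq1+s$.

If $s\geq1$, then Lemma~\ref{l-mod} provides a chief factor of weight $1+s$ in
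$(W\cap H)/(W_\Delta\cap H)$. This section is $H$-isomorphic to a normal
$q$-subgroup of $H^\Delta$, so Lemma~\ref{l-w} applies. If $s=0$, then
$H/C_H(W/W_\Delta)$ is a $q$-group. It is nontrivial, because $G$ is full and so
$g$ moves some $W_\omega$, necessarily with $\omega\in\Delta$. It is a quotient
of $H^\Delta$, because $[W,N_\Delta]\leq W_\Delta$. Hence $H^\Delta$ is not a
$p$-group, and $t_p(H^\Delta)\geq1$.
\end{proof}

\begin{proposition}\label{p-main}
If $G$ is full and $H$ is admissible in $G$, then $t_p(G)\leq t_p(H)+2$ for
every prime $p$. In particular, $t(G)\leq t(H)+2$.
\end{proposition}

\begin{proof}
We use induction on $|G|$, for all primes simultaneously. Let $A$ be a chief
factor of $G$ that is not a $p$-group. By Lemma~\ref{l-w} we need to show that
$w_G(A)\leq t_p(H)+2$. We may assume that $A$ is noncentral and, passing to a
quotient, that $A$ is a minimal normal subgroup. Let bars denote images in the
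proper quotient $G_A=G/C^*_G(A)$.

Suppose first that $A$ is a $q$-group, where $q\ne p$. Put $s=t_q(\bar H)$. Since
$O_q(\bar G)=1$, induction gives $w_G(A)=1+t_q(\bar G)\leq3+s$. If $s\geq1$, then
$t_p(H)\geq1+s$ by Lemmas~\ref{l-mod} and~\ref{l-w}. If $s=0$, then $\bar H$ is a
$q$-group, which is nontrivial since $\bar G$ is full and nontrivial. So again
$t_p(H)\geq1+s$, as required.

Next suppose that $A$ is a nonabelian simple group. Then $\bar G$ is soluble and
hence stable by Corollary~\ref{c-stable}, so $\bar H=\bar G$. If $\bar G$ is a
$p$-group, then $\bar G'=1$. Otherwise
$h^*(\bar G')\leq1+h^*((\bar G/O_p(\bar G))')=t_p(\bar G)$. In both cases
$$
w_G(A)=2+h^*(\bar G')\leq 2+t_p(\bar H)\leq2+t_p(H).
$$

Finally, let $A=S_1\times\dots\times S_r$, where $r\geq2$ and the $S_i$ are
nonabelian simple. We use the notation of Lemma~\ref{l-supp} with $P=N_G(S_1)$
and $N=S_1C_G(S_1)$. Here $P/N$ embeds in $\operatorname{Out}S_1$, the set
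$\Omega$ is identified with $\{S_1,\dots,S_r\}$, and $N_\Omega=C^*_G(A)$. Let
$\Sigma\subseteq\Delta$ be an orbit of $H$, and $A_\Sigma$ the product of its
members. Since $H$ is full, $g$ moves some member of $\Sigma$, which then lies
in $Y\leq H$ by Lemma~\ref{l-prod}. So $A_\Sigma$ is a minimal normal subgroup
of $H$, and its weight is $1+t(H/(H\cap N_\Sigma))$. Taking the maximum over
$\Sigma$ and applying Lemma~\ref{l-supp} with a prime not dividing $|G|$, we
obtain
$$
t_p(H)\geq1+t\big(H/(H\cap N_\Delta)\big)=1+t(\bar H).
$$
By induction, $w_G(A)=1+t(\bar G)\leq3+t(\bar H)\leq t_p(H)+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}(b)]
Let $h^*(R_n(g))=k$; we may assume that $g\ne1$. We have $Y'=R(Y)\leq R_n(g)$.
Let $U$ be the smallest subnormal subgroup of $R_n(g)$ containing $Y'$. Then $U$
is $g$-invariant, it is the normal closure of $Y'$ in $U$, and $h^*(U)\leq k$ by
Lemma~\ref{l-sn}. Thus $H=U\langle g\rangle$ is admissible in $G$, with $H'=U$.

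Being full, $H$ lies in $D\langle g\rangle$, and $Y$ is also the largest stable
subgroup of $D\langle g\rangle$. So $H$ is admissible in $D\langle g\rangle$.
Proposition~\ref{p-main} gives $h^*(D)\leq h^*(U)+2\leq k+2$, and
$g\in F^*_{k+3}(G)$ by Lemma~\ref{l-d}.
\end{proof}

\section{Final remarks and conjectures}\label{s-rem}

We believe that the congruence in Theorem~\ref{t2}(ii) is unnecessary.

\begin{conj}\label{conj}
For every element $g$ of a finite group and every positive integer $n$, the
subgroup $R_n(g)$ contains $D(g)$.
\end{conj}

By Lemma~\ref{l-subn}, this would extend the conclusions of Theorem~\ref{t2} to
all the subgroups $R_n(g)$. Theorem~\ref{t2} proves the conjecture for infinitely
many $n$ in each group. Corollary~\ref{c-stable} proves it for all $n$ when no
chief factor of $D(g)\langle g\rangle$ is a nonabelian simple group. The general
case would follow from an affirmative answer to the next question, which we
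leave open.

\begin{question}\label{q}
Let $L=\langle g^L\rangle$ be an almost simple group in which $g$ belongs to
exactly one maximal subgroup $M$. Is there an involution $x\in L$ such that the
$2'$-part of $[g,x]$ lies outside $M$?
\end{question}

\begin{proposition}
An affirmative answer to Question~\ref{q} implies Conjecture~\ref{conj}.
\end{proposition}

\begin{proof}
It suffices to show that every full group is stable. Let $L$ be a counterexample
of minimal order. By Lemma~\ref{l-gen}, $L$ is an atom. Its maximal subgroup $M$
containing $g$ contains $R(L)\langle g\rangle$. By Lemma~\ref{l-lift}, every
minimal normal subgroup $A$ of $L$ is a nonabelian simple group. Since $L/A$ is
stable, $A\not\leq M$, whence $L=A\langle g\rangle$. So $A$ is the only minimal
normal subgroup, and $L$ is almost simple. If $x$ is as in Question~\ref{q},
then $[g,{}_nx]\notin M$ by \eqref{e-inv}, a contradiction.
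\end{proof}

\end{document}
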